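\documentclass[11pt,a4paper]{amsart}
\usepackage{geometry}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{letterthm}{Theorem}
\renewcommand{\theletterthm}{\Alph{letterthm}}
\newtheorem{lettercor}[letterthm]{Corollary}

\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\def\Z{\mathbb Z}
\def\Q{\mathbb Q}
\def\R{\mathbb R}
\def\<{\langle}
\def\>{\rangle}
\def\Mod{{\rm Mod}}
\def\Aut{{\rm Aut}}
\def\e{\varepsilon}
\def\g{\gamma}

\title[Decision problems in genus two and beyond]{Decision Problems for Subgroups of Mapping Class Groups in Genus Two and Beyond}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The isomorphism problem for finitely presented subgroups of the mapping class group $\Mod(S)$ is unsolvable for every orientable surface $S$ of complexity at least $3$, and in particular in every genus $g\ge 2$. There is a finitely presented subgroup of $\Mod(S)$ with unsolvable conjugacy problem if and only if the complexity of $S$ is at least $3$. The subgroups that we construct have finite aspherical presentations, and both phenomena occur in an explicit $3$-dimensional right angled Artin group on eight generators.
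\end{abstract}

\maketitle

\section{Introduction}

Farb asked whether the finitely presented subgroups of a mapping class group have solvable conjugacy and isomorphism problems \cite[Questions 3.9 and 3.11]{farb}. Bridson \cite{bridson} proved that both problems, and also the membership problem, are unsolvable once the genus is sufficiently large. Kim and Koberda \cite{KK} extended these theorems to braid groups with sufficiently many strands. The proofs pass through the Rips construction and a finite special cover, and no bound on the genus or the number of strands is given. Kazachkov \cite{kaz} has recently found the exact threshold for the membership problem. The other two problems are the subject of this article.

Throughout, $S$ is a connected orientable surface of finite type. If it has genus $g$ and a total of $n$ punctures and boundary components, then its {\em complexity} is $\xi(S)=3g-3+n$. Elements of $\Mod(S)$ preserve orientation and fix the boundary pointwise; they may permute the punctures. A presentation is {\em aspherical} if its $2$-complex is aspherical.

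\begin{letterthm}\label{t:iso}
If $\xi(S)\ge 3$, in particular if $S$ has genus at least $2$, then the isomorphism problem for finitely presented subgroups of $\Mod(S)$ is unsolvable. It remains unsolvable for subgroups that are given by finite aspherical presentations.
\end{letterthm}

\begin{letterthm}\label{t:conj}
If $\xi(S)\ge 3$, then $\Mod(S)$ has a subgroup with a finite aspherical presentation and an unsolvable conjugacy problem. If $\xi(S)\le 2$, then every finitely presented subgroup of $\Mod(S)$ has a solvable conjugacy problem.
\end{letterthm}

If $S$ has no boundary and $\xi(S)\le 1$, then $\Mod(S)$ is virtually free, and the isomorphism problem for virtually free groups is solvable \cite{krstic}. Thus Farb's questions about conjugacy and isomorphism are settled for every closed surface: each has a negative answer precisely when $g\ge 2$. The only surfaces without boundary for which we do not settle the isomorphism problem are the five-punctured sphere and the twice-punctured torus. For these two surfaces, Kazachkov shows that $\Mod(S)$ has a finitely generated free subgroup with unsolvable membership problem. So the thresholds for membership and conjugacy are different.

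\begin{lettercor}\label{c:braid}
The conclusions of Theorems \ref{t:iso} and \ref{t:conj} for $\xi(S)\ge3$ hold in the braid group $B_n$ if $n\ge 5$, and in $\Aut(F_n)$ if $n\ge 3$. For all smaller $n$, every finitely presented subgroup of these groups has a solvable conjugacy problem.
\end{lettercor}

As in \cite{bridson}, we first prove the negative results for right angled Artin groups (RAAGs). The RAAG $A(\Delta)$ of a finite graph $\Delta$ has a generator for each vertex and a commutator relation for each edge. Its {\em dimension} is the largest number of pairwise adjacent vertices.

\begin{theorem}\label{t:a'}
There is a $3$-dimensional RAAG $A$ on eight generators, and a recursive sequence of finite aspherical presentations of subgroups $K_n<A$, such that no algorithm decides whether $K_n\cong K_0$.
\end{theorem}

\begin{theorem}\label{t:b'}
The same group $A$ has a subgroup with a finite aspherical presentation and an unsolvable conjugacy problem.
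\end{theorem}

Both dimensions in Theorem \ref{t:b'} are optimal: the conjugacy problem is solvable in free groups, and in all finitely presented subgroups of $2$-dimensional RAAGs (Proposition \ref{p:tower} and Lemma \ref{l:cat}). The theorems of \cite{bridson} provide finite presentability only, and we know of no earlier version of either statement for subgroups of RAAGs with finite classifying spaces.

Our starting point is an idea from \cite{kaz}. Kazachkov encodes a counter machine by pairs of arithmetic progressions, in the manner of Conway \cite{conway}. He realises these pairs by cyclic subgroups of $\Z^2$, and so obtains an unsolvable double coset problem in the RAAG of a path. We replace $\Z^2$ by a $3$-dimensional RAAG, the cyclic subgroups by kernels of Bestvina--Brady type \cite{BB}, and cosets by conjugacy classes in these kernels. The principle that conjugacy classes in a normal subgroup can record cosets is an old one; see \cite{miller, bbms, BMV}. To pass from conjugacy to isomorphism, we enlarge two centralisers and use homology to detect whether they were conjugate. The positive half of Theorem \ref{t:conj} relies on Brady's $2$-complex for $B_4$ \cite{brady} and the equivariant towers of Hanlon and Mart\'inez-Pedroza \cite{HMP}.

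Sections \ref{s:conj} and \ref{s:iso} treat the RAAGs of a class of graphs that we call admissible. In Section \ref{s:embed} we find an admissible graph of curves on every surface of complexity at least $3$. The final section deals with the remaining surfaces.

\section{Preliminaries}

We refer to \cite{miller} for decision problems and \cite{FM} for mapping class groups. The input to the isomorphism problem for a class of groups is a pair of finite presentations of groups in that class.

\subsection{Right angled Artin groups}
A set $X$ of vertices of $\Delta$ generates a subgroup $A_X<A(\Delta)$, which is the RAAG of the induced subgraph spanned by $X$. Killing the other generators defines a retraction onto $A_X$, and $A_X\cap A_Y=A_{X\cap Y}$. We need the following case of Servatius's Centralizer Theorem \cite{serv}: if $a$ and $d$ are non-adjacent vertices with no common neighbour, and $x\in\<a,d\>$ is not conjugate in $\<a,d\>$ to a power of $a$ or of $d$, then the centraliser of $x$ lies in $\<a,d\>$.

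\subsection{Graphs of groups}
A graph of groups \cite{serre} has vertex groups $V_v$, edge groups $D_e=D_{\bar e}$, and monomorphisms $\iota_e:D_e\to V_{o(e)}$. Here $o(e)$ is the origin of the oriented edge $e$, and $\bar e$ is its reverse. Our graphs are finite and connected. Elements of the fundamental group are represented by loops $h_0e_1h_1\cdots e_mh_m$, with the $h_k$ in the appropriate vertex groups, subject to $\bar e=e^{-1}$ and $\iota_e(x)e=e\,\iota_{\bar e}(x)$. Each element is represented by a {\em reduced} loop, meaning one with no subword $\bar e\,\iota_e(x)\,e$. We use two standard facts.

\begin{enumerate}
\item[(G1)] Two elements of vertex groups are conjugate in the fundamental group if and only if they are related by a finite sequence of moves, each of which is a conjugation within a vertex group or replaces some $\iota_e(x)$ by $\iota_{\bar e}(x)$.
\item[(G2)] If the vertex groups have finite aspherical presentations and the edge groups are free of finite rank, then the usual presentation of the fundamental group, with one additional relation for each basis element of each edge group, is finite and aspherical.
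\end{enumerate}

For (G1), follow the geodesic between two fixed vertices in the Bass--Serre tree. For (G2), consider the associated graph of aspherical spaces \cite{SW}.

\subsection{Arithmetic progressions}
The next lemma goes back to Conway \cite{conway}. This formulation is Kazachkov's \cite[Section 3]{kaz}, and we include the short proof.

\begin{lemma}\label{l:arith}
There are integers $\alpha_1,\dots,\alpha_{2r}$ and positive integers $p_1,\dots,p_{2r}$ with the following property. If $\sim$ is the equivalence relation on $\Z$ generated by
$$
\alpha_{2i-1}+p_{2i-1}k\ \sim\ \alpha_{2i}+p_{2i}k\qquad (1\le i\le r,\ k\in\Z),
$$
then the set $\{n\mid n\sim 0\}$ is not recursive.
\end{lemma}

\begin{proof}
There is a register machine, with states $0,\dots,m-1$ and halting state $0$, for which one cannot decide whether a given configuration leads to a halt with all registers empty \cite{minsky}. Assign distinct primes to the registers and record their contents as the exponents in a positive integer $N$. Each state other than $0$ then carries a single instruction, involving a prime $\ell$. This is either ``replace $N$ by $\ell N$ and go to state $j'$'', or ``if $\ell$ divides $N$, replace $N$ by $N/\ell$ and go to state $j'$; otherwise go to state $j''$''.

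These instructions make sense for all $N\in\Z$. Identifying the configuration $(j,N)$ with $j+m(N-1)$, we obtain a partial function $f$ from $\Z$ to $\Z$ that is undefined at $0$. Its graph is a finite union of sets $\{(\alpha+pk,\alpha'+p'k)\mid k\in\Z\}$ with $p,p'>0$, and we use these to define $\sim$. The set $B$ of integers $n$ such that $f^t(n)=0$ for some $t\ge0$ is not recursive. Whenever $f(n)$ is defined, $n\in B$ if and only if $f(n)\in B$. Hence $B$ is the equivalence class of $0$.
\end{proof}

We fix these integers and the relation $\sim$ from now on.

\section{The conjugacy problem}\label{s:conj}

Call a finite simplicial graph $\Delta$ {\em admissible} if its vertex set is a disjoint union $M\sqcup\{a,d,s_1,s_2\}$, with $a$ and $d$ non-adjacent, such that:
\begin{enumerate}
\item $M$ spans a cone over a graph without triangles;
\item the neighbours of $s_i$ span a path $P_i$ from $a$ to $d$ whose interior vertices lie in $M$, and $P_1\cap P_2=\{a,d\}$;
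\item the neighbours of $a$ in $M$ span an edge, as do the neighbours of $d$ in $M$, and these two edges are disjoint.
\end{enumerate}
Note that each edge in (3) joins an interior vertex of $P_1$ to an interior vertex of $P_2$.

\begin{example}\label{e:eight}
Take paths $P_1=(a,c,c',d)$ and $P_2=(a,b,b',d)$, add the edges $bc$, $b'c'$ and $bc'$, and join $s_i$ to each vertex of $P_i$. The resulting graph $\Delta_8$ is admissible: $M$ spans the cone with apex $b$ over the path $(c,c',b')$. It has eight vertices, and $A(\Delta_8)$ has dimension $3$. This is the group in Theorems \ref{t:a'} and \ref{t:b'}.
\end{example}

In this section and the next, $\Delta$ is any admissible graph and $A=A(\Delta)$. Put
$$
G=A_{M\cup\{a,d\}},\qquad C_i=A_{P_i},\qquad L=\<a,d\>=C_1\cap C_2 .
$$
Then $L$ is free of rank $2$, and $A$ is the HNN extension of $G$ with stable letters $s_1,s_2$ in which $s_i$ centralises $C_i$. Fix interior vertices $c$ of $P_1$ and $b$ of $P_2$.

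\subsection{The construction}
Let $\psi_i:C_i\to\Z$ send $a,d$ to $0$ and the interior vertices of $P_i$ to $1$. For $1\le j\le 2r$, let $\chi_j:G\to\Z$ send $a,d$ to $0$, the interior vertices of $P_1$ to $p_j$, and the other vertices of $M$ to $1$. Thus $\chi_j$ restricts to $p_j\psi_1$ on $C_1$ and to $\psi_2$ on $C_2$. With $N_i=\ker\psi_i$ and $V_j=\ker\chi_j$, we have
\begin{equation}\label{e:int}
V_j\cap C_i=N_i,\qquad N_2\cap C_1=L.
\end{equation}

\begin{lemma}\label{l:fin}
Each $N_i$ is free of finite rank, and each $V_j$ has a finite aspherical presentation.
\end{lemma}

\begin{proof}
The group $C_i$ is an iterated amalgam of copies of $\Z^2$, one for each edge of $P_i$, along the cyclic groups generated by the interior vertices. The map $\psi_i$ takes each of these cyclic groups isomorphically onto $\Z$. So $N_i$ acts on the Bass--Serre tree with the same quotient as $C_i$, with trivial edge stabilisers and infinite cyclic vertex stabilisers. It is therefore free of finite rank.

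The group $G$ is an HNN extension of $A_M$ with stable letters $a,d$, each of which centralises a copy of $\Z^2$ that $\chi_j$ maps onto $\Z$. So $V_j$ is the fundamental group of a graph of groups with one vertex group $W=V_j\cap A_M$ and two infinite cyclic edge groups. Write $A_M=\<m\>\times A'$, where $m$ is the apex of the cone and $A'$ is a RAAG of dimension at most $2$. As $\chi_j(m)\ne0$, projection takes $W$ isomorphically onto a subgroup of finite index in $A'$. The corresponding cover of the Salvetti complex of $A'$ is a finite aspherical complex of dimension at most $2$. Now apply (G2).
\end{proof}

We assemble these groups using the following criterion, which is an instance of Bass's theory of immersions \cite{bass}.

\begin{lemma}\label{l:imm}
Consider a graph of groups whose vertex groups are subgroups of $G$. Suppose that each oriented edge $e$ is assigned an element $g_e\in G$ and a label $\lambda(e)=s_{i(e)}^{\pm1}$, with $\lambda(\bar e)=\lambda(e)^{-1}$, so that
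\begin{enumerate}
\item[(a)] $D_e=C_{i(e)}\cap g_e^{-1}V_{o(e)}g_e$ and $\iota_e(x)=g_exg_e^{-1}$;
\item[(b)] distinct oriented edges with the same origin have distinct labels.
\end{enumerate}
Then the fundamental group embeds in $A$, by a map whose restriction to each vertex group is conjugate to the inclusion.
\end{lemma}

\begin{proof}
Map each vertex group by inclusion, and send $e$ to $g_e\lambda(e)g_{\bar e}^{-1}$. This respects the relations because $\lambda(e)$ centralises $D_e$. Consider a reduced loop $h_0e_1h_1\cdots e_mh_m$ with $m\ge1$. In its image, the stable letters $\lambda(e_k)$ and $\lambda(e_{k+1})$ are separated by $g_{\bar e_k}^{-1}h_kg_{e_{k+1}}\in G$. If these letters are mutually inverse, then $e_{k+1}=\bar e_k$ by (b); call this edge $e$. The loop is reduced, so $h_k\notin\iota_e(D_e)$, and (a) gives $g_e^{-1}h_kg_e\notin C_{i(e)}$. By Britton's Lemma the image is non-trivial. The case $m=0$ is clear.
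\end{proof}

Define a graph of groups $\mathcal K$ with vertices $1,\dots,2r$, vertex groups $V_1,\dots,V_{2r}$, and the following edges, whose monomorphisms are given by the formula in (a).
\begin{itemize}
\item For $1\le j<2r$ there is an edge $e_j$ from $j$ to $j+1$, with label $s_2$, group $N_2$, and $g_{e_j}=g_{\bar e_j}=1$.
\item For $1\le i\le r$ there is an edge $f_i$ from $2i-1$ to $2i$, with label $s_1$, group $N_1$, and $g_{f_i}=b^{\alpha_{2i-1}}$, $g_{\bar f_i}=b^{\alpha_{2i}}$.
\end{itemize}
Let $K$ be its fundamental group. Condition (b) holds by inspection, and (a) follows from (\ref{e:int}) because each $V_j$ is normal in $G$. Thus $K$ embeds in $A$. By Lemma \ref{l:fin} and (G2), it has a finite aspherical presentation.

We use the maximal tree formed by the $e_j$ to regard the vertex groups as subgroups of $K$. They then share a single copy of $N_2$. For $x\in L$ and $n\in\Z$, put
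$$
x_n=b^nxb^{-n}\in N_2<K,\qquad L_n=\{x_n\mid x\in L\}.
$$
Since the word problem in $G$ is solvable, one can compute from $x$ and $n$ a word for $x_n$ in a fixed basis of $N_2$, and hence in the generators of $K$.

\subsection{Conjugacy in $K$}
Call $x\in L$ {\em full} if it is not conjugate in $L$ to a power of $a$ or of $d$. The element $ad$ is full, and so is every non-trivial element of $[L,L]$.

\begin{lemma}\label{l:full}
If $x\in L$ is full, $g\in G$ and $gxg^{-1}\in L$, then $g\in L$.
\end{lemma}

\begin{proof}
Let $g'$ be the image of $g$ under the retraction $G\to L$. Then $g'xg'^{-1}=gxg^{-1}$, so $g'^{-1}g$ centralises $x$. Since $a$ and $d$ have no common neighbour in $M$, Servatius's theorem, applied in $G$, gives $g'^{-1}g\in L$.
\end{proof}

\begin{prop}\label{p:key}
Let $n,m\in\Z$.
\begin{enumerate}
\item If $n\sim m$, then there exists $h\in K$ such that $hx_nh^{-1}=x_m$ for all $x\in L$.
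\item If $x,x'\in L$ are full and $x_n$ is conjugate to $x'_m$ in $K$, then $n\sim m$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) We may assume that $n=\alpha_{2i-1}+p_{2i-1}k$ and $m=\alpha_{2i}+p_{2i}k$. Put $g=b^{\alpha_{2i-1}}c^k$ and $g'=b^{\alpha_{2i}}c^k$. The monomorphisms of the edge $f_i$ send $c^kxc^{-k}\in N_1$ to $gxg^{-1}\in V_{2i-1}$ and $g'xg'^{-1}\in V_{2i}$. So the stable letter of $f_i$ conjugates one of these to the other. As $\chi_{2i-1}(g)=n$, the element $b^ng^{-1}$ lies in $V_{2i-1}$, where it conjugates $gxg^{-1}$ to $x_n$. Likewise $b^mg'^{-1}\in V_{2i}$ conjugates $g'xg'^{-1}$ to $x_m$. None of the three conjugators depends on $x$.

(2) Let $U\subset G$ be the set of $G$-conjugates of full elements. It is contained in every $V_j$. For $w=gtg^{-1}\in U$, with $t\in L$ full, define $\eta_j(w)=\chi_j(g)$. This is well defined by Lemma \ref{l:full}, because $\chi_j(L)=0$. For $h\in G$ we have
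\begin{equation}\label{e:height}
\eta_j(hwh^{-1})=\chi_j(h)+\eta_j(w).
\end{equation}

By (G1), a sequence of moves takes $x_n\in V_1$ to $x'_m\in V_1$. Every term of this sequence, viewed in $G$, lies in $U$. To a term $w$ at the vertex $j$ we attach the integer $\eta_j(w)$. The first of these integers is $n$ and the last is $m$, so it suffices to show that each move preserves the $\sim$-class.

Conjugation in $V_j$ does not change the integer, by (\ref{e:height}). Consider a move that replaces $\iota_e(w)$ by $\iota_{\bar e}(w)$. Then $w\in U\cap C_{i(e)}$. Applying the retraction $G\to C_{i(e)}$, we can write $w=gtg^{-1}$ with $t$ full and $g\in C_{i(e)}$. Put $k=\psi_{i(e)}(g)$. If the edge is one of the $e_j$, then the integers at its two ends both equal $k$. If the edge is $f_i$, then by (\ref{e:height}) they are $\alpha_{2i-1}+p_{2i-1}k$ and $\alpha_{2i}+p_{2i}k$, which are equivalent.
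\end{proof}

\begin{theorem}\label{t:admconj}
If $\Delta$ is admissible, then $A(\Delta)$ has a subgroup with a finite aspherical presentation and an unsolvable conjugacy problem.
\end{theorem}

\begin{proof}
By Proposition \ref{p:key}, $(ad)_n$ is conjugate to $(ad)_0$ in $K$ if and only if $n\sim0$. By Lemma \ref{l:arith}, no algorithm decides this.
\end{proof}

Taking $\Delta=\Delta_8$ gives Theorem \ref{t:b'}.

\section{The isomorphism problem}\label{s:iso}

Theorem \ref{t:a'} is the case $\Delta=\Delta_8$ of the following result.

\begin{theorem}\label{t:admiso}
If $\Delta$ is admissible, then there is a recursive sequence of finite aspherical presentations of groups $K_n$ $(n\in\Z)$, with computable embeddings $K_n\to A(\Delta)$, such that $\{n\mid K_n\cong K_0\}$ is not recursive.
\end{theorem}

Fix a finite aspherical presentation of $K$ and an integer $R>\dim H_1(K,\Q)$. Define
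$$
K_n=\<K,\ y_1,\dots,y_R,\ z_1,\dots,z_R\mid [y_k,a_0],\ [y_k,d_0],\ [z_k,a_n],\ [z_k,d_n]\quad (1\le k\le R)\>.
$$
This is the HNN extension of $K$ in which each $y_k$ centralises $L_0$ and each $z_k$ centralises $L_n$. The presentation can be computed from $n$, and it is aspherical by (G2).

\begin{lemma}\label{l:tails}
Each $K_n$ embeds in $A$, by a map that can be computed from $n$.
\end{lemma}

\begin{proof}
Let $\mathcal T$ be the following graph of groups. Its vertices are $v_0,\dots,v_R$, with group $N_2$ at $v_0$ and $L$ at the others. For $1\le k\le R$ there is an edge labelled $s_1$ from $v_{k-1}$ to $v_k$, and a loop labelled $s_2$ at $v_k$. All edge groups are $L$, and all $g_e$ are trivial.

Attach two copies of $\mathcal T$ to $\mathcal K$, each by an edge with group $N_2$ that ends at $v_0$. The first edge has origin $2r$, label $s_2$, and $g_e=g_{\bar e}=1$. The second has origin $1$, label $s_2^{-1}$, and $g_e=b^n$, $g_{\bar e}=1$. These labels were not previously in use at the vertices $2r$ and $1$, so condition (b) of Lemma \ref{l:imm} holds. Condition (a) follows from (\ref{e:int}). That lemma gives an explicit embedding of the fundamental group in $A$.

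The group of each new edge, other than the loops, maps onto the vertex group at its end further from $\mathcal K$. Collapsing these edges leaves $\mathcal K$ with $R$ loops that centralise $L_0$ and $R$ loops that centralise $L_n$. So the fundamental group is $K_n$.
\end{proof}

To distinguish the $K_n$ we use an isomorphism invariant of finitely generated non-abelian groups $H$. Let $\rho(H)$ be the maximum, over all non-trivial $w\in[H,H]$, of the dimension of the subspace of $H_1(H,\Q)$ spanned by the image of the centraliser $C_H(w)$.

\begin{lemma}\label{l:rho}
We have $\rho(K_0)\ge 2R$. If $n\not\sim0$, then $\rho(K_n)<2R$.
\end{lemma}

\begin{proof}
Let $\pi:K_n\to\Z^R\oplus\Z^R$ record the exponent sums of the $y_k$ and the $z_k$. Then $H_1(K_n,\Q)=H_1(K,\Q)\oplus\Q^{2R}$, and $\pi$ induces the projection to the second summand. In $K_0$ all of the $y_k$ and $z_k$ commute with $[a_0,d_0]$, so $\rho(K_0)\ge 2R$.

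Suppose that $n\not\sim0$. Let $w\in[K_n,K_n]$ be non-trivial, with centraliser $C$. By the choice of $R$, it is enough to prove that $\pi(C)$ has rank at most $R$. Let $T$ be the Bass--Serre tree of $K_n$ as an HNN extension of $K$. The quotient is a rose with $2R$ petals, and each edge of $T$ has type $y$ or type $z$. For any vertex $v$ and any $h\in K_n$, the image of the geodesic $[v,hv]$ in the rose has homology class $\pi(h)$.

If $w$ is hyperbolic, then $C$ acts by translations on its axis. The kernel of this action fixes a vertex, so it is killed by $\pi$. Hence $\pi(C)$ is cyclic.

If $w$ is elliptic, then $C$ preserves its fixed subtree $T^w$. We claim that $T^w$ does not contain edges of both types. If it did, then two edges of different types in $T^w$ would share a vertex. After conjugating $w$ we may assume that this vertex has stabiliser $K$. Then $w$ is conjugate in $K$ both to some $x_0\in L_0$ and to some $x'_n\in L_n$. The image of $w$ in $A$ lies in $[A,A]$ and is conjugate to $x$ and to $x'$. So $x$ and $x'$ are non-trivial elements of $L$ with zero exponent sums, and hence are full. Proposition \ref{p:key}(2) gives $n\sim0$, a contradiction.

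For a vertex $v\in T^w$ and $h\in C$, the geodesic $[v,hv]$ lies in $T^w$. By the claim, $\pi(C)$ lies in one of the two summands $\Z^R$.
\end{proof}

\subsection*{Proof of Theorem \ref{t:admiso}}
If $n\sim0$, then Proposition \ref{p:key}(1) provides $h\in K$ with $hx_0h^{-1}=x_n$ for all $x\in L$. We obtain an isomorphism $K_n\to K_0$ by fixing $K$ and the $y_k$ and sending each $z_k$ to $hz_kh^{-1}$. If $n\not\sim0$, then $K_n\not\cong K_0$ by Lemma \ref{l:rho}. Lemmas \ref{l:arith} and \ref{l:tails} complete the proof. \qed

\section{Embedding admissible RAAGs in mapping class groups}\label{s:embed}

Write $S_{g,n}$ for the surface of genus $g$ with $n$ punctures and no boundary. Let $S^\circ$ be obtained from $S$ by capping each boundary component with a once-punctured disc. The {\em curve graph} $\mathcal C(S)=\mathcal C(S^\circ)$ has a vertex for each isotopy class of essential non-peripheral simple closed curves, and distinct classes are adjacent if they have disjoint representatives.

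\begin{theorem}[{\cite[Theorem 1.1]{koberda}}]\label{t:kob}
If $S$ has negative Euler characteristic and $\Delta$ is a finite induced subgraph of $\mathcal C(S)$, then sending each vertex to a sufficiently high common power of its Dehn twist embeds $A(\Delta)$ in $\Mod(S)$.
\end{theorem}

Koberda states this for surfaces without boundary. The general case follows by composing with $\Mod(S)\to\Mod(S^\circ)$.

\begin{prop}\label{p:curves}
If $\xi(S)\ge3$, then $\mathcal C(S)$ has an admissible induced subgraph.
\end{prop}

\begin{proof}
{\em The sphere $S_{0,6}$.} We use part of the standard configuration indexed by the diagonals of a hexagon (cf.~\cite{AL}). Place punctures $1,\dots,6$ in cyclic order on the equator. For a cyclic interval $I$ of two or three punctures, let $[I]$ be the boundary of a regular neighbourhood of the equatorial arc that it spans. If $I$ and $J$ are nested or disjoint, then $[I]$ and $[J]$ can be made disjoint. Otherwise $I\cap J$, $I\smallsetminus J$, $J\smallsetminus I$ and the complement of $I\cup J$ are all non-empty, so the curves must cross. It follows that
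\begin{gather*}
a=[12],\quad d=[23],\quad s_1=[45],\quad s_2=[56],\\
c=[345],\quad c'=[61],\quad b=[34],\quad b'=[234]
\end{gather*}
span the graph $\Delta_8$ of Example \ref{e:eight}.

\smallskip
{\em The torus $S_{1,3}$.} Puncture $\R^2/(3\Z)^2$ at the points $(j,j)$, with $j\in\Z/3$. Let $\e_j$ be the diagonal arc from $(j,j)$ to $(j+1,j+1)$, and let $h_j$ and $v_j$ be the horizontal and vertical circles through its midpoint. Let $\delta_j$ bound a regular neighbourhood of $\e_j$, and let $\g_j$ bound a regular neighbourhood of $\e_{j+1}\cup\e_{j+2}$. These neighbourhoods are discs containing two and three punctures respectively. For $i\ne j$, the following pairs can be made disjoint:
$$
\{h_i,h_j\},\ \{v_i,v_j\},\ \{\delta_i,h_j\},\ \{\delta_i,v_j\},\ \{\delta_i,\g_j\},\ \{\g_j,h_j\},\ \{\g_j,v_j\}.
$$

We check that no other pair can. A horizontal and a vertical circle have algebraic intersection number $\pm1$. A curve isotopic to $h_j$ or $v_j$ crosses $\e_j$ and is homologically non-trivial in the torus, so it meets the boundary of every disc containing $\e_j$. Thus it meets $\delta_j$, and $\g_i$ for $i\ne j$. The discs bounded by $\delta_i$ and $\delta_j$ share exactly one of their two punctures, so they cannot be nested or disjoint. Finally, the disc bounded by $\g_i$ contains every puncture and misses $h_i$. If $\delta_i$, or $\g_j$ with $j\neq i$, could be made disjoint from $\g_i$, then it could be isotoped into this disc and hence off $h_i$, which we have excluded.

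The twelve curves are pairwise non-isotopic. Indeed $\delta_i$ distinguishes $h_i$ from $h_j$ and $v_i$ from $v_j$, and the other disjoint pairs have different topological types.

Discard $\g_0$, and put $a=h_0$, $d=v_0$, $s_1=\delta_1$, $s_2=\delta_2$. The remaining seven curves span the cone with apex $\delta_0$ over the hexagon $(h_1,h_2,\g_2,v_2,v_1,\g_1)$. The neighbours of $a$ in this cone are $h_1,h_2$, those of $d$ are $v_1,v_2$, and
$$
P_1=(h_0,h_2,\g_2,v_2,v_0),\qquad P_2=(h_0,h_1,\g_1,v_1,v_0).
$$
So the eleven curves span an admissible graph.

\smallskip
{\em The other surfaces.} The hyperelliptic covering induces an isomorphism $\mathcal C(S_{2,0})\cong\mathcal C(S_{0,6})$; see \cite{luo}. If $g\ge3$, then cutting $S_{g,0}$ along $g$ suitable curves gives a sphere with $2g\ge6$ holes, so $\mathcal C(S_{0,2g})$ is an induced subgraph of $\mathcal C(S_{g,0})$. Adding punctures away from a finite system of curves in minimal position does not change the graph that they span, because an isotopy in the new surface is also an isotopy in the old one. If $\xi(S)\ge 3$, then $S^\circ$ is obtained by adding punctures to $S_{0,6}$, to $S_{1,3}$, or to a closed surface of genus at least $2$.
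\end{proof}

Theorem \ref{t:iso} and the first half of Theorem \ref{t:conj} now follow from Proposition \ref{p:curves} and Theorems \ref{t:kob}, \ref{t:admiso} and \ref{t:admconj}.

\begin{remark}
A closed surface of genus at least $6$ contains a six-holed sphere whose complement has six components of positive genus. The eight curves of $\Delta_8$ in this sphere are all separating. So in these genera both negative results hold in the subgroup of the Torelli group generated by separating twists.
\end{remark}

\section{Surfaces of low complexity}

We say that an action is {\em geometric} if it is proper, cocompact and by isometries, and that a group is {\em CAT$(0)$} if it acts geometrically on a proper CAT$(0)$ space. The next two results are known, and we explain how they follow from the literature.

\begin{prop}\label{p:tower}
If $\Gamma$ acts geometrically and cellularly on a piecewise Euclidean {\rm CAT}$(0)$ complex $Y$ of dimension at most $2$, then every finitely presented subgroup $H<\Gamma$ acts geometrically and cellularly on a complex of the same kind.
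\end{prop}

\begin{proof}
Hanlon and Mart\'inez-Pedroza \cite[Theorem 1.9]{HMP} prove the following for any finitely presented subgroup $H$ of a group acting properly on a simply connected, locally finite complex $Y$. There is a simply connected complex $X$ with a cocompact $H$-action, and an equivariant map $X\to Y$ that is a finite composition of coverings and inclusions of subcomplexes. Pull back the piecewise Euclidean structure along this map. The action on $X$ is then geometric. The vertex links of $X$ are subgraphs of those of $Y$, so $X$ satisfies the link condition and is CAT$(0)$ \cite[II.5]{BH}.
\end{proof}

\begin{lemma}[{cf.~\cite[III.$\Gamma$]{BH}}]\label{l:cat}
Let $Q$ be a {\rm CAT}$(0)$ group.
\begin{enumerate}
\item The conjugacy problem in $Q$ is solvable, and there is an algorithm that computes a finite generating set for the centraliser of any element.
\item If $Z$ is a finitely generated central subgroup of $H$ and $H/Z\cong Q$, then $H$ has a solvable conjugacy problem.
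\end{enumerate}
\end{lemma}

\begin{proof}
(1) The group $Q$ is finitely presented and has a solvable word problem. Fix a point $o$ in the space on which it acts, and choose $D$ so that every point is within $D$ of $Q\cdot o$. Take as generators the elements that move $o$ at most $2D+1$.

Suppose that $q^{-1}uq=v$. By convexity, $u$ moves each point of $[o,qo]$ at most $\mu=\max\{d(o,uo),d(o,vo)\}$. There is a path $1=q_0,\dots,q_m=q$ in the Cayley graph with each $q_ko$ within $D$ of this geodesic. Then $q_k^{-1}uq_k$ moves $o$ at most $\mu+2D$. By the \v Svarc--Milnor Lemma its word length is at most $\kappa(|u|+|v|+1)$, for a constant $\kappa$ independent of $u,v,q$.

Construct the finite graph whose vertices are the elements of at most this length, with an edge labelled by the generator $s$ from $w$ to $s^{-1}ws$ whenever both are vertices. The elements conjugating $u$ to $v$ are exactly the labels of paths from $u$ to $v$. This solves the conjugacy problem. When $u=v$, generators of the fundamental group of the graph at $u$ give generators of $C_Q(u)$.

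(2) The group $H$ is finitely presented, so a word that represents an element of $Z$ can be effectively rewritten in the generators of $Z$. Given $u,v\in H$, test whether their images are conjugate in $Q$. If they are, replace $v$ by a conjugate so that $v=uz$ with $z\in Z$. By (1) we can compute generators for the preimage $E<H$ of the centraliser of the image of $u$. The map $h\mapsto u^{-1}h^{-1}uh$ is a homomorphism $E\to Z$, and $u$ is conjugate to $v$ if and only if $z$ lies in its image. This is decidable because $Z$ is a finitely generated abelian group.
\end{proof}

The stabiliser of a puncture in $\Mod(S_{0,5})$ is $B_4/Z(B_4)$. Brady \cite{brady} proved that this group acts geometrically and cellularly on a piecewise Euclidean CAT$(0)$ $2$-complex; see also \cite{PRW}. Solvability of the conjugacy problem does not pass to finite extensions in general, so the full group $\Mod(S_{0,5})$ needs a separate argument.

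\begin{prop}\label{p:five}
Every finitely presented subgroup $H<\Mod(S_{0,5})$ has a solvable conjugacy problem.
\end{prop}

\begin{proof}
Let $H_0$ be the kernel of the action of $H$ on the punctures. It is finitely presented and torsion-free, and it contains the $60$th power of every element of $H$. By Proposition \ref{p:tower} it is CAT$(0)$ and has a finite classifying space. Let $u,v\in H$. Using the solution to the word problem in $\Mod(S_{0,5})$, we determine from $u^{60}$ and $v^{60}$ whether $u$ and $v$ have finite order. We may assume that both do or neither does.

\smallskip
{\em Finite order.} A periodic mapping class is realised by a rotation of the sphere, so its order divides $3$, $4$ or $5$ and is a prime power. By a theorem of Brown \cite[IX.13.2]{brown}, a group that virtually has a finite classifying space has only finitely many conjugacy classes of subgroups of prime power order. So there is a finite list containing one representative of each conjugacy class of torsion elements of $H$. We enumerate conjugates of $u$ and $v$ until we have found both on this list.

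\smallskip
{\em Infinite order.} By applying Lemma \ref{l:cat}(1) in $H_0$, once for each coset of $H_0$ in $H$, we can decide whether $u^{60}$ and $v^{60}$ are conjugate in $H$. If they are not, then neither are $u$ and $v$. If they are, replace $v$ by a conjugate so that $u^{60}=v^{60}=w$. Any element conjugating $u$ to $v$ now lies in $C=C_H(w)$. We can compute a finite generating set for $C$: take generators of $C_{H_0}(w)$ and one element of $C$ from each coset of $H_0$ that meets it. Both steps are effective by Lemma \ref{l:cat}(1).

For $k=1,2$ there is a single orbit of multicurves with $k$ components in $S_{0,5}$. Let $\Sigma_k$ be the stabiliser of one such multicurve, and let $Z_k$ be the infinite cyclic group generated by the product of the twists in its components. Then $Z_k$ is central in $\Sigma_k$, and $Q_k=\Sigma_k/Z_k$ is finitely generated and virtually free. Indeed $Q_1$ has finite index in $\Mod(S_{0,3})\times\Mod(S_{0,4})$, and $\Sigma_2$ is virtually $\Z^2$.

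We run two processes in parallel. The first lists the $C$-conjugates of $u$, stopping if the list becomes closed under conjugation by the generators of $C$ and their inverses. The second searches for a mapping class that conjugates all the generators of $C$ into one of the $\Sigma_k$. One of these processes halts, by standard facts about centralisers \cite{ivanov}. If $w$ is pseudo-Anosov, then $C$ is virtually cyclic, so $\<u\>$ has finite index in $C$ and the first process halts. Otherwise $C$ preserves the non-empty canonical reduction system of $w$, and the second halts.

If the first process halts, we check whether $v$ is on the list. If the second halts, we may assume that $C<\Sigma_k$, and we use bars for images in $Q_k$. If $h\in C$ and $h^{-1}uh=vz$ with $z\in Z_k$, then taking $60$th powers gives $z=1$. So $u$ and $v$ are conjugate in $C$ if and only if $\bar u$ and $\bar v$ are conjugate in $\bar C$.

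By Lemma \ref{l:cat}(1), we can decide whether there exists $q\in Q_k$ with $q^{-1}\bar uq=\bar v$, find one if so, and compute generators of $C_{Q_k}(\bar u)$. There is then a conjugator in $\bar C$ if and only if $q\in C_{Q_k}(\bar u)\,\bar C$. Membership in a product of two finitely generated subgroups of a virtually free group is decidable, as a special case of the rational subset problem \cite{KSS}.
\end{proof}

\subsection*{Completion of the proof of Theorem \ref{t:conj}}
Suppose that $\xi(S)\le2$. By Proposition \ref{p:five} we may assume that $S\ne S_{0,5}$. The boundary twists generate a finitely generated central subgroup $Z<\Mod(S)$, and $\Gamma=\Mod(S)/Z$ has finite index in $\Mod(S^\circ)$. We claim that $\Gamma$ satisfies the hypothesis of Proposition \ref{p:tower}.

If $\xi(S)\le1$, then $\Gamma$ is virtually free (possibly finite) and acts geometrically on a tree. If $S^\circ=S_{0,5}$, then $S$ has boundary, so $\Gamma$ fixes a puncture and acts geometrically on Brady's complex. If $S^\circ=S_{1,2}$, then the quotient of $\Mod(S^\circ)$ by its central hyperelliptic involution is the stabiliser of a puncture in $\Mod(S_{0,5})$ \cite{BiHi, luo}, and again $\Gamma$ acts geometrically on Brady's complex.

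Let $H<\Mod(S)$ be finitely presented. As $H\cap Z$ is finitely generated, $H/(H\cap Z)$ is a finitely presented subgroup of $\Gamma$, and hence is CAT$(0)$. By Lemma \ref{l:cat}(2), $H$ has a solvable conjugacy problem. \qed

\subsection*{Proof of Corollary \ref{c:braid}}
The group $B_n$ is the mapping class group of the $n$-punctured disc, which has complexity $n-2$. The pure mapping class group of $S_{1,3}$ acts faithfully on $\pi_1S_{1,2}\cong F_3$, with the third puncture as basepoint. It contains the admissible RAAG from Section \ref{s:embed}, so that RAAG embeds in $\Aut(F_n)$ for all $n\ge3$. Finally, $\Aut(F_2)$ acts geometrically and cellularly on a piecewise Euclidean CAT$(0)$ $2$-complex \cite{PRW}, so Proposition \ref{p:tower} and Lemma \ref{l:cat} apply to it. \qed

\begin{remark}
Our proof of Theorem \ref{t:iso} starts from an unsolvable conjugacy problem, so Theorem \ref{t:conj} shows that it cannot reach complexity $2$. Unsolvability of the isomorphism problem for finitely presented subgroups of $\Mod(S_{1,2})$ would imply, by Proposition \ref{p:tower}, its unsolvability for groups acting geometrically on CAT$(0)$ $2$-complexes.
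\end{remark}

\end{document}
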